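# Moving-Anchor Methods for Stochastic Fixed-Point Problems: Optimal Oracle Complexity in Normed Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many noisy evaluations of a nonexpansive map are needed to find a point with fixed-point residual at most $\epsilon$ when the norm is not Euclidean. Bravo and Contreras obtained an upper bound $\tilde O(\epsilon^{-5})$, and a lower bound $\Omega(\epsilon^{-3})$ for a restricted class of methods. We close this gap. First, we give a moving-anchor method that needs $O(\epsilon^{-3})$ evaluations in every normed space, with no logarithmic factor in $\epsilon$. Second, we introduce a scheme with one moving anchor at each dyadic time scale. It needs $\tilde O(\epsilon^{-2})$ evaluations when a sample can be used at two points and the noise is Lipschitz in mean square. Third, we prove lower bounds in $\ell_\infty^d$ for all randomized algorithms. In high dimension they match the first result up to a universal constant, including the factor $\ln d$, and the second up to a polylogarithmic factor.

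## 1 Introduction

**Overview.** Many fixed-point problems are nonexpansive only in a norm that does not come from an inner product. Bellman and Shapley operators, which are nonexpansive in the maximum norm, are the standard examples. With exact evaluations, Halpern's anchored iteration [1] has an $O(1/k)$ residual in any norm [2], and this order is optimal among averaged iterations [3]. With noisy evaluations, its known bounds accumulate the errors of all iterations, so very large batches are required.

Tran-Dinh and Nguyen-Trung [4] combine two devices for deterministic Euclidean inclusions. They let the anchor move, and they replace an exact operator value by any direction $u^k$ whose error is controlled by quantities that the analysis already bounds. Our methods, which determine the cost of noise in general norms, have loosely analogous features.

### 1.1 Problem statement, oracle models, and special cases

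**(a) Problem statement.** Let $(\mathcal X,\|\cdot\|)$ be a finite-dimensional normed space. Let $T:\mathcal X\to\mathcal X$ be nonexpansive, with a fixed point $x^\star$ such that $\|x^0-x^\star\|\le R$. For $0<\epsilon\le R$, the task is:

$$\text{Find }\hat x\text{ such that}\quad \mathbb E\|\hat x-T\hat x\|\le\epsilon. \tag{SFP}$$

**(b) Oracle models.** Each call draws a fresh hidden sample $\zeta$. A *one-point* call at $x$ returns $\hat T(x,\zeta)=Tx+\nu(x,\zeta)$, where

$$\mathbb E\,\nu(x,\zeta)=0,\qquad \mathbb E\|\nu(x,\zeta)\|^2\le\sigma^2. \tag{O1}$$

A *two-point* call at $(x,y)$ returns $\hat T(x,\zeta)$ and $\hat T(y,\zeta)$ for the same $\zeta$. In this model we also assume, for some $L\in(0,\infty]$, that

$$\mathbb E\|\nu(x,\zeta)-\nu(y,\zeta)\|^2\le L^2\|x-y\|^2. \tag{O2}$$

The value $L=\infty$ imposes no condition.

**(c) Special cases.**

- (i) If $\hat T$ is $L'$-Lipschitz in mean square, then (O2) holds with $L=L'+1$. The sample maps need not be nonexpansive.
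- (ii) If $T$ is a $\gamma$-contraction, a solution of (SFP) lies within $\epsilon/(1-\gamma)$ of $x^\star$ in expectation.

### 1.2 Our goals and contributions

**(a) Our goals.** We seek the minimax number of calls for (SFP) in both models. This includes deciding which exponent between $3$ and $5$ is correct in the setting of [5].

**(b) Our contributions.** Let $\kappa$ be the averaging constant of the norm, defined in Section 2. It is $O(\ln d)$ in $\ell_\infty^d$.

1. ***One-point oracle.*** We solve (SFP) with $O(R/\epsilon+\kappa R\sigma^2/\epsilon^3)$ calls. We also obtain sharper bounds for contractions and for smooth norms.
2. ***Two-point oracle.*** Up to a polylogarithmic factor in $R/\epsilon$, the number of calls is at most
$$\mathcal N_\kappa:=\frac R\epsilon+\kappa\left(\frac{\sigma^2}{\epsilon^2}+\min\Big\{\frac{R\sigma^2}{\epsilon^3},\frac{LR\sigma}{\epsilon^2}\Big\}\right). \tag{1}$$
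3. ***Lower bounds.*** In $\ell_\infty^d$, for large $d$ and $\epsilon\le\min\{R,\sigma\}/8$, every randomized algorithm needs $\Omega(\mathcal N_{\ln d})$ calls. In particular, the one-point complexity is $\Theta(R\sigma^2\ln d/\epsilon^3)$.

**Table 1.** Dependence on $\epsilon$ outside Hilbert spaces. Here $\tilde O$ hides logarithms.

| Setting | Earlier results | This paper |
|---|---|---|
| One-point, upper bound | $\tilde O(\epsilon^{-6})$ [6], $\tilde O(\epsilon^{-5})$ [5, 7] | $O(\epsilon^{-3})$ |
| One-point, lower bound | $\Omega(\epsilon^{-3})$, restricted methods [5] | $\Omega(\epsilon^{-3}\ln d)$, all methods |
| One-point, $\gamma$-contraction | $\tilde O((1-\gamma)^{-3}\epsilon^{-2})$ [7] | $\Theta((1-\gamma)^{-1}\epsilon^{-2})$ |
| One-point, smooth norm | $\tilde O(\epsilon^{-5})$ [7] | $\tilde O(\epsilon^{-2})$ |
| Two-point | $\tilde O(\epsilon^{-3})$ [7] | $\tilde\Theta(\epsilon^{-2})$ |

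**(c) Comparison.** The lower bound of [5] restricts how the iterates are formed from the oracle answers, while ours has no such restriction. In the two-point model, the rate $\tilde O(\epsilon^{-2})$ was known when the sample maps are themselves nonexpansive [7], and for Markov decision processes with a generative model [8]. We need only (O2). To the best of our knowledge, the last column of Table 1 is new. Earlier rates are given for comparison only, and no proof depends on them.

### 1.3 Related work

**(a) Anchoring and regularization.** The moving anchor of [4] builds on [9, 10]. Our first scheme is also a form of Allen-Zhu's recursive regularization [11], which was developed for convex minimization in [12] and for Euclidean minimax problems in [13]. A version for convex minimization in $\ell_p$ appears in [14]. The schedule of growing weights comes from this line of work. Our analysis uses only the triangle inequality, so it applies to every norm.

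**(b) Hilbert spaces.** Shehu [15, Theorem 4.8] deduces from [13] that the one-point complexity in Hilbert spaces is $\tilde\Theta(R/\epsilon+\sigma^2/\epsilon^2)$. Variance-reduced anchored methods are studied in [16, 17]. Theorem 5.1 shows that this one-point rate fails in the maximum norm.

**(c) Other connections.** Bounding averaged iterations by coupling their weights follows [3]. The key identity of Section 4 is a discrete analogue of the refined basic coupling of Luo and Wang [18], in which two paths either meet or double their distance. Our estimator is a nested variance-reduction scheme in the spirit of [19]. The lower bound follows the strategy of hiding a chain under noise from [20, 5].

### 1.4 Paper organization

Section 2 collects two facts about averaging. Sections 3 and 4 treat the one-point and two-point oracles, and Section 5 gives the lower bounds. The three sections can be read independently. All proofs are in the appendices.

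## 2 Background and Preliminary Results

**(a) Mean-square norm.** For a random vector $Z$, put $[\![Z]\!]:=(\mathbb E\|Z\|^2)^{1/2}$. This is a norm, it dominates $\mathbb E\|Z\|$, and $[\![TZ-TZ']\!]\le[\![Z-Z']\!]$.

**(b) Averaging constant.** Let $\kappa$ be such that all independent, identically distributed, centered vectors $Z_i$ satisfy

$$\Big[\!\!\Big[\tfrac1m\textstyle\sum_{i=1}^mZ_i\Big]\!\!\Big]^2\le\dfrac{\kappa}{m}[\![Z_1]\!]^2. \tag{2}$$

Every finite-dimensional norm has a finite $\kappa$. In $\ell_\infty^d$ with $d\ge3$, Nemirovski's inequality allows $\kappa=2e\ln d$ [21]. If the variance is measured in a Euclidean norm with $\|\cdot\|\le c\|\cdot\|_2$, as in [5], our upper bounds hold with $c^2$ in place of $\kappa$.

**(c) Smooth norms.** A norm is *$\kappa_s$-smooth* if $q:=\|\cdot\|^2$ is differentiable and

$$q(x+y)\le q(x)+\langle\nabla q(x),y\rangle+\kappa_sq(y)\quad\text{for all }x,y.$$

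For $2\le p<\infty$, the $\ell_p$ norm is $(p-1)$-smooth [22]. Adding the vectors $Z_i$ one at a time gives, for deterministic $x$,

$$\Big[\!\!\Big[x+\tfrac1m\textstyle\sum_{i=1}^mZ_i\Big]\!\!\Big]^2\le\|x\|^2+\dfrac{\kappa_s}{m}[\![Z_1]\!]^2. \tag{3}$$

## 3 A Class of Moving-Anchor Methods for the One-Point Oracle

### 3.1 The class of methods

**(a) The proposed method.** Fix an integer $J\ge0$ and set $\bar x^0:=x^0$. For $j=0,\dots,J$, let $\mu_j:=2^{j-J}$. Stage $j$ performs $3/\mu_j$ steps of the first update below. It then calls the current iterate $y^j$ and moves the anchor:

$$x^{k+1}:=\frac{u^k+\mu_j\bar x^j}{1+\mu_j},\qquad \bar x^{j+1}:=\frac{\bar x^j+y^j}{2}. \tag{MA}$$

The next stage continues from $y^j$, and the output is $y^J$. During stage $j$, the direction $u^k$ may be any vector such that

$$[\![u^k-Tx^k]\!]\le\eta_j. \tag{4}$$

**(b) Three instances.**

- (i) Exact values $u^k=Tx^k$ give $\eta_j=0$.
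- (ii) Deterministic errors of size $\eta$, which may be adversarial, give $\eta_j=\eta$.
- (iii) By (2), the mean of $1+\lfloor\kappa\sigma^2/\eta_j^2\rfloor$ fresh oracle answers satisfies (4).

### 3.2 Key estimates for convergence analysis

Let $p^j$ be the fixed point of the contraction $x\mapsto(Tx+\mu_j\bar x^j)/(1+\mu_j)$, and put

$$g^j:=Tp^j-p^j=\mu_j(p^j-\bar x^j).$$

Since $y^j$ approximates $p^j$, the anchor update is an approximate forward step along $g^j$, as in [4]. The next lemma shows that moving the anchor changes the residual only by the solution error multiplied by the small weight $\mu_j$.

**Lemma 3.1.** *We have $\|p^0-x^0\|\le2\|x^0-x^\star\|$. For $0\le j<J$,*

$$\|p^{j+1}-p^j\|\le\tfrac12\|y^j-p^j\|,\qquad \|g^{j+1}-g^j\|\le2\mu_j\|y^j-p^j\|.$$

### 3.3 Convergence guarantees and special instances

**Theorem 3.1.** *Suppose that $[\![x^0-x^\star]\!]\le R$ and that (4) holds. Then (MA) makes fewer than $6\cdot2^J$ steps, and*

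$$[\![y^J-Ty^J]\!]\le\frac{3R}{2^J}+4\sum_{j=0}^J\eta_j. \tag{5}$$

The sum in (5) has one term per stage. Hence a persistent error is amplified only by the logarithm of the number of steps.

**Corollary 3.1.** *Under (O1), problem (SFP) can be solved with the following numbers of one-point calls.*

*(i) In every normed space:*
$$O\Big(\frac R\epsilon+\frac{\kappa R\sigma^2}{\epsilon^3}\Big).$$

*(ii) If $T$ is a $\gamma$-contraction:*
$$O\Big(\frac1{1-\gamma}\Big(\ln\frac{2R}\epsilon+\frac{\kappa\sigma^2}{\epsilon^2}\Big)\Big).$$

*(iii) If the norm is $\kappa_s$-smooth:*
$$O\Big(\frac R\epsilon+\frac{\kappa_s\sigma^2}{\epsilon^2}\ln^3\frac{2R}\epsilon\Big).$$

*The hidden constants are universal.*

## 4 A Class of Delayed-Anchor Methods for the Two-Point Oracle

**Motivation.** Under (O2), estimating $Tx-Ty$ is cheap when $x$ and $y$ are close. We therefore need an iteration whose displacement over $h$ steps is nearly proportional to $h$, even when every step is perturbed. Scheme (MA) does not provide this bound. We obtain it by using an anchor at every dyadic delay.

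### 4.1 The class of methods

**(a) The proposed method.** Let $J\ge1$, $\mu:=2^{-J}$, and $h_\ell:=2^\ell$. Let $S$ be a $(1-\mu)$-contraction, and let $y$ satisfy $[\![y-Sy]\!]\le r$. Set $x^k:=y$ for $k\le0$ and $u^k:=y$ for $k<0$. For $k\ge0$, update

$$x^{k+1}:=u^k+\sum_{\ell=0}^{J-1}\frac1{4h_\ell}\big(u^{k-h_\ell}-u^k\big), \tag{DA}$$

where the direction $u^k$ satisfies

$$[\![u^k-Sx^k]\!]\le\eta\qquad(k\ge0). \tag{6}$$

Thus a value computed $h$ steps earlier serves as an anchor with weight $1/(4h)$.

**(b) Choice of the direction.** We apply (DA) to $S_J:=\mu x^0+(1-\mu)T$, where $x^0$ in this formula is the initial point of (SFP). We take $u^k:=\mu x^0+(1-\mu)v^k$, with an estimate $v^k$ of $Tx^k$. Define

$$Q:=2(J+10)^2,\qquad W:=256\,Q(J+1)^2,\qquad K:=1+\big\lceil2^J(J+4)\ln(8Q)\big\rceil.$$

Let $H$ be the largest power of two with $H\le\min\{2^J,\max\{1,\sigma/(Lr)\}\}$. For $0\le k<K$, form $v^k$ as follows.

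- (i) If $H$ divides $k$, let $v^k$ be the mean of $1+\lfloor\kappa W^2\sigma^2/r^2\rfloor$ fresh answers at $x^k$.
- (ii) Otherwise, let $h$ be the largest power of two dividing $k$. Let $v^k$ be $v^{k-h}$ plus the mean of $1+\lfloor\kappa W^2L^2h^2\rfloor$ fresh differences $\hat T(x^k,\zeta)-\hat T(x^{k-h},\zeta)$.

**(c) The complete algorithm.** Start from $y^0:=x^0$. For $J=1,\dots,\bar J:=\lceil\log_2(6R/\epsilon)\rceil$, run $K$ steps of (DA) with

$$S:=S_J,\qquad y:=y^{J-1},\qquad r:=8R2^{-J}.$$

Call the last iterate $y^J$. The output is $y^{\bar J}$.

### 4.2 Key estimates for convergence analysis

**Lemma 4.1.** *Put $\rho:=\exp(-\mu/(J+4))$ and $\omega_k:=\eta+r\rho^k$. If (6) holds at all indices below $k$, then*

$$[\![x^k-x^{k-h_\ell}]\!]\le16h_\ell(J+1-\ell)\,\omega_k\qquad(0\le\ell\le J). \tag{7}$$

*If in addition $k\ge1$, then*

$$[\![x^k-Sx^k]\!]\le Q\,\omega_{k-1}. \tag{8}$$

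The error of $u^k$ is controlled by the displacements in (7), and (7) depends only on earlier errors. An induction therefore bounds both.

### 4.3 Convergence guarantees

**Theorem 4.1.** *Under (O1) and (O2), the algorithm of Section 4.1(c) satisfies $[\![y^{\bar J}-Ty^{\bar J}]\!]\le\epsilon$. It uses*

$$O\big(\mathcal N_\kappa\ln^{10}(2R/\epsilon)\big)$$

*two-point calls, where $\mathcal N_\kappa$ is given by (1) and the hidden constant is universal.*

**Remark 4.1.** The exponent $10$ has not been optimized, and we do not determine the exact logarithmic factor in this model. Both of our methods use the problem parameters as inputs.

## 5 Lower Bounds for All Randomized Algorithms

Here $\mathcal X=\ell_\infty^d$ and $x^0=0$. An algorithm may choose its queries and its output by arbitrary randomized rules. It may use two-point calls, so the bounds also cover one-point algorithms.

### 5.1 A class of hard maps

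**(a) The map.** Fix $0<a\le\Delta$ and integers $n,b\ge1$ with $nb\le d$. Split the first $nb$ coordinates into blocks $x_1,\dots,x_n\in\mathbb R^b$. The map ignores the remaining coordinates and returns zero on them.

Let $t_k:=(k-1)\Delta$ and $\bar t:=t_n+a$. For sign vectors $s_1,\dots,s_n\in\{\pm1\}^b$, define

$$\theta(x):=\min\Big\{\bar t,\ \min_{1\le k\le n}\Big(t_k+\big[\min_is_{ki}x_{ki}\big]_+\Big)\Big\},$$

$$f_k(t):=a\min\big\{1,\,[1+(t-t_k)/\Delta]_+\big\},\qquad g_k(t):=[t-t_k]_+,$$

$$(Tx)_k:=\big(f_k(\theta(x))+g_k(\theta(x))\big)s_k. \tag{9}$$

The function $\theta$ measures progress. It exceeds $t_k$ only if $x_k$ has the sign pattern $s_k$. Until then, block $k$ of $Tx$ has size at most $a$, and all later blocks vanish.

**(b) The oracle.** Fix $\beta\in(0,1]$. Let $\zeta_{ki}\in\{\pm1\}$ be independent with $\mathbb E\zeta_{ki}=\beta s_{ki}$, and put

$$\hat T(x,\zeta)_k:=\beta^{-1}f_k(\theta(x))\,\zeta_k+g_k(\theta(x))\,s_k. \tag{10}$$

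For $\beta=1$, this oracle is exact.

### 5.2 Key estimates

**Lemma 5.1.** *The map (9) is nonexpansive and has a fixed point. Moreover:*

*(i) $\|Tx\|\le2a+(n-1)\Delta$ for all $x$.*

*(ii) If $\theta(x)\le t_n$, then $\|x-Tx\|\ge a$.*

*(iii) The oracle (10) satisfies (O1) with $\sigma=2a/\beta$ and (O2) with $L=2a/(\beta\Delta)$.*

**Lemma 5.2.** *Let $m:=1+\lfloor\ln b/(4\beta^2)\rfloor$ if $\beta\le1/2$, and $m:=1$ if $\beta=1$. Suppose that $\sqrt b\ge4\ln(8nm)$. For every algorithm making fewer than $nm$ calls, there are signs for which its output $\hat x$ satisfies*

$$\mathbb P\big(\theta(\hat x)\le t_n\big)\ge\tfrac34.$$

### 5.3 Optimal complexity

**Theorem 5.1.** *There are universal constants $c,C>0$ with the following property. Let $\epsilon\le R/8$ and*

$$d\ge C(R/\epsilon)^2+C\ln^4(2+\sigma/\epsilon).$$

*Suppose that an algorithm solves every instance of (SFP) in $\ell_\infty^d$ satisfying (O1) and (O2) with at most $N$ calls. Then $N\ge cR/\epsilon$. If also $\epsilon\le\sigma/8$, then*

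$$N\ge c\ln d\left(\frac{\sigma^2}{\epsilon^2}+\min\Big\{\frac{R\sigma^2}{\epsilon^3},\frac{LR\sigma}{\epsilon^2}\Big\}\right). \tag{11}$$

*Finally, let $\epsilon\le\sigma/8$, $L=\infty$, and $15/16\le\gamma<1$. An algorithm that is only required to handle $\gamma$-contractions needs*

$$N\ge c\,\frac{\sigma^2\ln d}{\epsilon^2}\min\Big\{\frac R\epsilon,\frac1{1-\gamma}\Big\}. \tag{12}$$

Combining this theorem with Corollary 3.1(i), Theorem 4.1, and $\kappa\le2e\ln d$ gives our main conclusion.

**Corollary 5.1.** *For $\epsilon\le\min\{R,\sigma\}/8$ and $d$ as in Theorem 5.1, the one-point complexity of (SFP) in $\ell_\infty^d$ is*

$$\Theta\Big(\frac{R\sigma^2\ln d}{\epsilon^3}\Big).$$

*For every $L\in(0,\infty]$, the two-point complexity equals $\mathcal N_{\ln d}$ up to a factor $O(\ln^{10}(2R/\epsilon))$.*

## Appendix A. Proofs for Section 3

### A.1 The proof of Lemma 3.1

We have

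$$(1+\mu_0)(p^0-x^\star)=Tp^0-Tx^\star+\mu_0(x^0-x^\star).$$

Nonexpansiveness gives $\|p^0-x^\star\|\le\|x^0-x^\star\|$, which proves the first claim.

Next, $\mu_{j+1}=2\mu_j$ and $\mu_{j+1}\bar x^{j+1}=\mu_j\bar x^j+\mu_jy^j$. Subtracting the equations that define $p^{j+1}$ and $p^j$ yields

$$(1+2\mu_j)(p^{j+1}-p^j)=Tp^{j+1}-Tp^j+\mu_j(y^j-p^j).$$

Hence $2\mu_j\|p^{j+1}-p^j\|\le\mu_j\|y^j-p^j\|$. The last claim follows from this bound and the identity

$$g^{j+1}-g^j=2\mu_j(p^{j+1}-p^j)+\mu_j(p^j-y^j).\qquad\square$$

### A.2 The proof of Theorem 3.1

The number of steps is $\sum_j3/\mu_j<6\cdot2^J$. Within stage $j$,

$$[\![x^{k+1}-p^j]\!]\le\frac{[\![x^k-p^j]\!]+\eta_j}{1+\mu_j}.$$

Put $y^{-1}:=x^0$ and $a_j:=\mu_j[\![y^j-p^j]\!]$. Since $(1+\mu_j)^{3/\mu_j}\ge8$, iterating over the stage gives

$$a_j\le\tfrac18\mu_j[\![y^{j-1}-p^j]\!]+\eta_j. \tag{13}$$

By Lemma 3.1, $[\![y^{-1}-p^0]\!]\le2R$, and $[\![y^{j-1}-p^j]\!]\le\frac32[\![y^{j-1}-p^{j-1}]\!]$ for $j\ge1$. Therefore

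$$a_0\le\tfrac14\mu_0R+\eta_0,\qquad a_j\le\tfrac38a_{j-1}+\eta_j\quad(j\ge1).$$

Summing these inequalities gives $\sum_ja_j\le\frac25\mu_0R+\frac85\sum_j\eta_j$.

Lemma 3.1 also gives $[\![g^J]\!]\le2\mu_0R+2\sum_{j<J}a_j$. The map $I-T$ is $2$-Lipschitz and $\mu_J=1$, so

$$[\![y^J-Ty^J]\!]\le[\![g^J]\!]+2a_J\le\tfrac{14}5\mu_0R+\tfrac{16}5\sum_j\eta_j.$$

This implies (5). $\square$

### A.3 The proof of Corollary 3.1

Take $J:=\lceil\log_2(6R/\epsilon)\rceil$. Then $3R/2^J\le\epsilon/2$ and $2^J<12R/\epsilon$.

**(i)** Choose $\eta_j:=\frac\epsilon{40}(4/5)^j$, with the batches of Section 3.1(b). Then $4\sum_j\eta_j\le\epsilon/2$. The number of calls is at most

$$6\cdot2^J+3\cdot2^J\,\frac{1600\,\kappa\sigma^2}{\epsilon^2}\sum_{j\ge0}\Big(\frac{25}{32}\Big)^j=O\Big(\frac R\epsilon+\frac{\kappa R\sigma^2}{\epsilon^3}\Big).$$

**(ii)** Put $\bar\gamma:=(1+\gamma)/2$. First iterate $x^{k+1}:=u^k$, with batch error at most $\eta'_k:=\frac{1-\gamma}2R\bar\gamma^k$. By induction, $[\![x^k-x^\star]\!]\le R\bar\gamma^k$.

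Stop at the first index $K'$ with $R\bar\gamma^{K'}\le\epsilon/(1-\gamma)$. Then $K'\le1+\frac2{1-\gamma}\ln(R/\epsilon)$. For $k<K'$ we have $\eta'_k>\frac\epsilon2\bar\gamma^{k-K'+1}$. This phase therefore uses at most

$$K'+\frac{8\kappa\sigma^2}{(1-\gamma)\epsilon^2}$$

calls. Now apply (i) from $x^{K'}$, with radius $\epsilon/(1-\gamma)$.

**(iii)** Choose $\eta_j:=\epsilon/(8(J+1))$, and use batches of size $m_j:=1+\lfloor\kappa_s\sigma^2\mu_j/\eta_j^2\rfloor$. The point $p^j$ is determined before stage $j$ starts. Applying (3) conditionally on the past gives

$$[\![x^{k+1}-p^j]\!]^2\le\frac{[\![x^k-p^j]\!]^2+\eta_j^2/\mu_j}{(1+\mu_j)^2}.$$

Hence

$$[\![y^j-p^j]\!]^2\le\tfrac1{64}[\![y^{j-1}-p^j]\!]^2+\eta_j^2/\mu_j^2,$$

which implies (13). The proof of Theorem 3.1 used (4) only through (13), so (5) still holds. The number of calls is at most $6\cdot2^J+192(J+1)^3\kappa_s\sigma^2/\epsilon^2$. $\square$

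## Appendix B. Proofs for Section 4

### B.1 The proof of Lemma 4.1

**Notation.** Write (DA) as $x^{k+1}=\sum_i\pi_iu^{k-i}$. Here $\pi_{h_\ell}=1/(4h_\ell)$ for $\ell<J$, the weight $\pi_0\ge1/2$ makes the sum equal to one, and all other weights are zero. By the initialization, this identity also holds for $k<0$.

At every index $i<0$, we have $[\![u^i-Sx^i]\!]\le r\le\omega_i$. At every index $i\ge0$ covered by (6), this error is also at most $\omega_i$. Moreover,

$$\omega_{k-i}\le\rho^{-i}\omega_k\quad(i\ge0),\qquad \rho^{-h_J}\le2.$$

We have $\sum_i\pi_i(i+1)=1+J/4$, and $e^t\le1+2t$ on $[0,1]$. It follows that

$$\Theta:=\sum_i\pi_i\rho^{-i-1}\le1+\mu/2.$$

Put $\psi_\ell:=16h_\ell(J+1-\ell)$ and $\phi_\ell:=(1-\mu)\psi_\ell+3$. Since $\mu\le1/2$,

$$\Theta\phi_\ell\le(1-\mu/2)\psi_\ell+4\quad(\ell\le J),\qquad 2\phi_\ell-\phi_{\ell+1}\ge16h_\ell\quad(\ell<J). \tag{14}$$

For a sequence $z$, write $D_hz^k:=z^k-z^{k-h}$.

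**Proof of (7).** The bound is trivial for $k\le0$. Suppose that (7) and the error bounds hold at all indices up to $k$. For $i\le k$ and $\ell\le J$, the contraction property gives

$$[\![D_{h_\ell}u^i]\!]\le(1-\mu)\psi_\ell\omega_i+\omega_i+\omega_{i-h_\ell}\le\phi_\ell\omega_i. \tag{15}$$

For $\ell=J$, use $D_{h_J}x^{k+1}=\sum_i\pi_iD_{h_J}u^{k-i}$. By (14), (15), and $\mu\psi_J=16$,

$$[\![D_{h_J}x^{k+1}]\!]\le\Theta\phi_J\omega_{k+1}\le\psi_J\omega_{k+1}.$$

For $\ell<J$, let $h:=h_\ell$. Obtain $\pi'$ from $\pi$ by subtracting $1/(4h)$ from both $\pi_0$ and $\pi_h$. These weights remain nonnegative. Since $D_hu^k+D_hu^{k-h}=D_{2h}u^k$, we have the key identity

$$D_hx^{k+1}=\sum_i\pi_i'D_hu^{k-i}+\frac1{4h}D_{2h}u^k.$$

Furthermore, $\sum_i\pi_i'\rho^{-i-1}\le\Theta-\frac{2}{4h\rho}$. Using (15) and then (14), we obtain

$$[\![D_hx^{k+1}]\!]\le\Big(\Theta\phi_\ell-\frac{2\phi_\ell-\phi_{\ell+1}}{4h\rho}\Big)\omega_{k+1}\le(\psi_\ell+4-4)\,\omega_{k+1}.$$

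This completes the induction.

**Proof of (8).** Decompose

$$x^{k+1}-Sx^{k+1}=(x^{k+1}-u^k)+(u^k-Sx^k)+(Sx^k-Sx^{k+1}).$$

By (DA), (15), and (7),

$$[\![x^{k+1}-Sx^{k+1}]\!]\le\Big(\sum_{\ell<J}\frac{\phi_\ell}{4h_\ell}+1+\psi_0\Big)\omega_k\le2(J+1)(J+10)\,\omega_k\le Q\omega_k.\qquad\square$$

### B.2 The proof of Theorem 4.1

**Step 1: one stage.** Suppose that $[\![y-S_Jy]\!]\le r$. We prove (6) with $\eta:=r/(8Q)$ by induction on $k$.

Assume that (6) holds below $k$. Lemma 4.1 then gives

$$[\![x^i-x^{i-h}]\!]\le32(J+1)hr$$

for $0\le i\le k$ and every power of two $h\le2^J$.

Apply (2) conditionally on the past. A batch of type (i) has root-mean-square error at most $r/W$. By (O2), a batch of type (ii) has root-mean-square error at most $32(J+1)r/W$. Both bounds are at most $\eta/(J+1)$.

In case (ii), the index $k-h$ is divisible by $2h$. Unrolling the definition therefore expresses $v^k-Tx^k$ as a sum of at most $J+1$ batch errors. This proves (6) at $k$.

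Since $\rho^{K-1}\le1/(8Q)$, the bound (8) yields

$$[\![x^K-S_Jx^K]\!]\le r/4. \tag{16}$$

**Step 2: passing between stages.** We claim that

$$[\![y^J-S_Jy^J]\!]\le2R2^{-J}. \tag{17}$$

This holds for $J=0$, because $S_0$ is the constant map with value $x^0=y^0$.

Assume (17) at $J$. The fixed point $p$ of $S_J$ satisfies

$$\|p-x^\star\|\le2^{-J}R+(1-2^{-J})\|p-x^\star\|,$$

so $\|p-x^\star\|\le R$. By (17) and the contraction property, $[\![y^J-p]\!]\le2R$. Hence $[\![Ty^J-x^0]\!]\le4R$.

Since $S_{J+1}y-S_Jy=2^{-J-1}(Ty-x^0)$, we obtain

$$[\![y^J-S_{J+1}y^J]\!]\le8R2^{-J-1}.$$

This is the hypothesis of Step 1 for stage $J+1$, and (16) gives (17) at $J+1$. Finally,

$$[\![y^{\bar J}-Ty^{\bar J}]\!]\le(2R+4R)2^{-\bar J}\le\epsilon.$$

**Step 3: counting calls.** A stage has at most $2K/H$ batches of type (i). For each power of two $h<H$, it has at most $K/h$ batches of type (ii) with delay $h$. Its cost is thus at most

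$$K+\kappa W^2K\Big(\frac{2\sigma^2}{Hr^2}+L^2(H-1)\Big),$$

where the last term is absent if $H=1$.

If $\sigma\le Lr$, then $H=1$. Otherwise, $H\le\sigma/(Lr)$ and $1/H\le2^{-J}+2Lr/\sigma$. In both cases the parenthesis is at most

$$2^{1-J}\frac{\sigma^2}{r^2}+5\min\Big\{\frac{\sigma^2}{r^2},\frac{L\sigma}r\Big\}.$$

As $W^2K=O(2^J(J+10)^{10})$, the stage costs

$$O\Big((J+10)^{10}\Big[2^J+\frac{\kappa\sigma^2}{r^2}+\kappa2^J\min\Big\{\frac{\sigma^2}{r^2},\frac{L\sigma}r\Big\}\Big]\Big).$$

With $r=8R2^{-J}$, the bracket at least doubles from one stage to the next. At the last stage, $2^J<12R/\epsilon$ and $r>2\epsilon/3$. Summing over the stages proves the theorem. $\square$

## Appendix C. Proofs for Section 5

### C.1 The proof of Lemma 5.1

The function $\theta$ is $1$-Lipschitz in the maximum norm and takes values in $[0,\bar t]$. The function $f_k+g_k$ is nonnegative and nondecreasing, with slopes $0$, $a/\Delta$, and $1$. Thus $T$ is nonexpansive, and $\|Tx\|\le a+\bar t$. This is (i).

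The function $t\mapsto t_k+f_k(t)+g_k(t)-t$ is nonincreasing and equals $a$ for $t\ge t_k$. It is therefore always at least $a$, which gives

$$\theta(Tx)\ge\min\{\bar t,\theta(x)+a\}.$$

If $\theta(x)\le t_n$, then $\|Tx-x\|\ge\theta(Tx)-\theta(x)\ge a$. This is (ii).

The point with blocks $x_k^\star:=(a+\bar t-t_k)s_k$ and zeros elsewhere satisfies $\theta(x^\star)=\bar t$. Hence it is a fixed point.

Finally, block $k$ of the noise equals $f_k(\theta(x))(\zeta_k/\beta-s_k)$. It is centered, and $\|\zeta_k/\beta-s_k\|\le2/\beta$. Since $0\le f_k\le a$ and $f_k$ is $(a/\Delta)$-Lipschitz, (iii) follows. $\square$

### C.2 The proof of Lemma 5.2

Draw all signs independently and uniformly. Add dummy calls if necessary, and regard the output as a point submitted at call $nm$. Divide the calls into $n$ consecutive epochs of length $m$.

**An auxiliary run.** Run the algorithm with the same randomness and the same samples, but during epoch $k$ replace $\theta$ in (10) by

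$$\theta^{(k)}(x):=\min\Big\{t_k,\ \min_{j<k}\Big(t_j+\big[\min_is_{ji}x_{ji}\big]_+\Big)\Big\}.$$

Since $\theta^{(k)}\le t_k$, the terms $g_j$ with $j\ge k$ and $f_j$ with $j>k$ vanish. An answer in epoch $k$ thus depends only on the query, on $s_1,\dots,s_{k-1}$, and on the blocks $\zeta_1,\dots,\zeta_k$ of the current sample.

Consequently, a point submitted in epoch $k$ is a function of two things:

- at most $m-1$ independent copies of $\zeta_k$;
- variables that are independent of those copies and of $s_k$.

**The probability of a match.** Say that $x$ *matches* $s_k$ if $s_{ki}x_{ki}>0$ for every $i$. Let $P_\pm$ be the law of $m-1$ copies of $\zeta_{ki}$ given $s_{ki}=\pm1$. By the Cauchy–Schwarz inequality, the Bayes error for this one sign satisfies

$$q:=\tfrac12\sum\min\{P_+,P_-\}\ge\tfrac14\Big(\sum\sqrt{P_+P_-}\Big)^2=\tfrac14(1-\beta^2)^{m-1}\ge\frac1{4\sqrt b}.$$

The last step uses $1-\beta^2\ge e^{-2\beta^2}$ when $\beta\le1/2$. When $m=1$, we simply have $q=1/2$.

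The posterior law of $s_k$ is a product over its $b$ coordinates, and the data for different coordinates are independent. A point submitted in epoch $k$ therefore matches $s_k$ with probability at most

$$(1-q)^b\le e^{-\sqrt b/4}.$$

At most $2nm$ points are submitted. By the hypothesis on $b$, with probability at least $3/4$ no point matches the sign vector of its own epoch.

**Return to the true run.** If $x$ does not match $s_k$, then the $k$th term in the definition of $\theta(x)$ equals $t_k$. All later terms, and $\bar t$, are at least $t_k$. Hence $\theta(x)=\theta^{(k)}(x)$.

On the event above, induction over the calls shows that the true and auxiliary runs coincide. In particular, $\theta(\hat x)\le t_n$. Averaging over the signs gives one fixed choice for which this has probability at least $3/4$. $\square$

### C.3 The proof of Theorem 5.1

**Common parameters.** Set

$$a:=2\epsilon,\qquad n:=1+\lfloor(R-2a)/\Delta\rfloor,\qquad b:=\lfloor d/n\rfloor,$$

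where $\Delta\ge a$ is chosen below. By Lemma 5.1(i), the fixed point has norm at most $R$. Since $R\ge4a$,

$$\tfrac12\big(1+R/(2\Delta)\big)\le n\le R/(2\epsilon).$$

For $C\ge1$, we obtain $n\le\sqrt d/2$ and $b\ge\sqrt d$.

Both choices of $\beta$ below give $m\le(1+\ln d)(2+\sigma/\epsilon)^2$. For a sufficiently large universal $C$, the assumption on $d$ then ensures

$$\sqrt b\ge d^{1/4}\ge4\ln(8nm).$$

By Lemmas 5.1(ii) and 5.2, an algorithm with fewer than $nm$ calls has expected residual at least $\frac34a>\epsilon$ on some instance. Thus $N\ge nm$ whenever the oracle is admissible.

**Exact oracle.** Take $\beta:=1$ and $\Delta:=a$. The noise is zero, so the oracle is admissible. We obtain $N\ge n\ge R/(8\epsilon)$.

**Noisy oracle.** Let $\epsilon\le\sigma/8$, and take

$$\beta:=4\epsilon/\sigma\le\tfrac12,\qquad \Delta:=\max\{2\epsilon,\sigma/L\}.$$

By Lemma 5.1(iii), (O1) and (O2) hold. Moreover,

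$$m\ge\frac{\sigma^2\ln d}{128\,\epsilon^2},\qquad n\ge\frac12+\frac R4\min\Big\{\frac1{2\epsilon},\frac L\sigma\Big\}.$$

Multiplying these bounds gives (11).

**Contractions.** Use the noisy construction with $L=\infty$ and with $R$ replaced by

$$R':=\min\Big\{R,\frac{\epsilon}{2(1-\gamma)}\Big\}\ge8\epsilon.$$

Consider the map $\gamma T$ with the oracle $\gamma\hat T$. This map is a $\gamma$-contraction, its fixed point has norm at most $R'$, and its oracle satisfies (O1). Calls to $\gamma\hat T$ can be simulated by calls to $\hat T$, so Lemma 5.2 applies.

With fewer than $nm$ calls, there is an instance on which, with probability at least $3/4$,

$$\|\hat x-\gamma T\hat x\|\ge2\epsilon-(1-\gamma)R'\ge\tfrac32\epsilon.$$

The expected residual then exceeds $\epsilon$. Hence $N\ge nm$, which proves (12). $\square$
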